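\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cV{\mathcal{V}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Holomorphic One-forms, Chern Numbers and Cusp Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

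\begin{abstract}
We study the linear relations between Hodge and Chern numbers that are forced by $k$ pointwise linearly independent holomorphic 1-forms on a smooth projective $n$-fold. For $k=1$ they were found by Kotschick. We determine all of them when $k$ is odd, when $k\leq 8$ or $k=12$, and when $k\geq n-2$. For fibre bundles over abelian varieties we determine them for all $n$ and $k$.

Besides the expected relations there are new ones, indexed by the cusp forms of weight $k+2$ for $\SL_2(\ZZ)$. The first appears in dimension twelve. In the remaining cases, we prove that every relation is a combination of these two kinds.
\end{abstract}
\maketitle

\section{Introduction}

Holomorphic 1-forms without zeros strongly restrict the geometry of a smooth projective variety $X$. We say that $X$ \textit{carries $k$ independent 1-forms} if there is a $k$-dimensional subspace $W\subseteq H^0(X,\Omega_X^1)$ whose nonzero elements vanish nowhere. Popa--Schnell \cite{PS14} proved that then $\kappa(X)\leq \dim X-k$. If moreover $K_X$ is semiample, a finite \'etale cover of $X$ has an abelian factor by Church \cite{Chu} and Hao--Wang--Zhang \cite{HWZ}, so all Chern numbers of $X$ vanish. In general they do not vanish, as projective bundles and blow-ups show.

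Kotschick \cite{Kot22} proved that the only linear relation imposed on Hodge and Chern numbers by a single 1-form without zeros is the vanishing of the Hirzebruch genus $\chi_y$. This article is about the same problem for $k$ independent 1-forms, for which we know of no earlier answer. The Hodge numbers are easy to treat and split off from the problem (Proposition \ref{prop:hodge}), so we concentrate on Chern numbers.

Let $1\leq k\leq n$ and $d=n-k$. Denote by $R(n,k)$ the space of rational Chern polynomials of degree $n$ whose integral vanishes on every smooth projective $n$-fold carrying $k$ independent 1-forms. It contains the space $R_0(n,k)$ of \textit{standard relations}, spanned by the Riemann--Roch polynomials of the numbers $\chi(\Omega^p)$ and by the monomials divisible by some $c_j$ with $j>d$. The direct generalization of Kotschick's theorem would be the equality $R(n,k)=R_0(n,k)$. It turns out to be true for $k\leq 9$ and false for $(n,k)=(12,10)$.

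To describe the difference, let $\cP_k$ be the space of homogeneous polynomials $r\in\QQ[x,y]$ of degree $k$ such that
\begin{equation}\label{eq:period}
r(x,y)=r(y,x)=-r(-x,y),\qquad r(x,y)=r(x,y-x)+r(x-y,y).
\end{equation}
These are the odd period polynomials. By the Eichler--Shimura isomorphism, $\cP_k\otimes\CC$ is isomorphic to the space $S_{k+2}$ of cusp forms of weight $k+2$ for $\SL_2(\ZZ)$. For $r\in \cP_k$ we define, in terms of the Chern roots $x_1,\ldots,x_n$,
$$C_r\coloneqq c_{d}\cdot\sum_{i<j}r(x_i,x_j).$$
Our first result says that these are the only candidates for further relations.

\begin{theorem}[{=Theorem \ref{thm:upper}}]\label{main:upper}
Let $A$ be an abelian variety of dimension $k$. If a Chern polynomial $P$ of degree $n$ vanishes on all smooth projective $n$-folds that are toric bundles over $A$, then $P\in R_0(n,k)+\{C_r\ |\ r\in\cP_k\}$. In particular,
$$R(n,k)=R_0(n,k)$$
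whenever $k$ is odd, $k\leq 8$, $k=12$, or $k\geq n-1$.
\end{theorem}

The standard relations also hold on compact K\"ahler manifolds, so in these cases the K\"ahler problem has the same answer. In the second part of the article we show that cusp forms do give relations.

\begin{theorem}[{=Theorems \ref{thm:bundle} and \ref{thm:surface}}]\label{main:cusp}
Let $X$ be a smooth projective $n$-fold and $r\in\cP_k$. Then $\int_XC_r=0$ in each of the following cases:

1) $X$ is a holomorphic fibre bundle over an abelian variety of dimension $k$;

2) $k=n-2$ and $X$ carries $k$ independent 1-forms.

\noindent Moreover, $R(n,n-2)/R_0(n,n-2)\cong\cP_{n-2}$ has dimension $\dim S_n$.
\end{theorem}

For example, Ramanujan's cusp form of weight $12$ corresponds to
$$r=xy(x^2-y^2)^2(x^2-4y^2)(4x^2-y^2).$$
Hence the Pontryagin numbers of a smooth projective $12$-fold carrying ten independent 1-forms satisfy
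$$4p_1^4p_2-41p_1^2p_2^2+100p_2^3=0,$$
and this is not a consequence of the standard relations.

Theorems \ref{main:upper} and \ref{main:cusp} solve the problem completely for fibre bundles. For arbitrary varieties they leave one question open: when $k\geq10$ is even, $k\neq 12$ and $n\geq k+3$, we do not know which of the classes $C_r$ lie in $R(n,k)$.

The first case of Theorem \ref{main:cusp} comes from an identity for the weights of circle actions.

\begin{theorem}[{=Theorem \ref{thm:circle}}]\label{main:circle}
Let the circle act on a compact almost complex manifold $M$, preserving the almost complex structure. For a component $Z$ of the fixed locus, let $w_i(Z)$ be the weights of $TM$ along $Z$, and let $e(Z)$ be the Euler characteristic. Then for every $r\in\cP_k$,
$$\sum_Ze(Z)\sum_{i<j}r\big(w_i(Z),w_j(Z)\big)=0.$$
\end{theorem}

Here is the idea of the proof of Theorem \ref{main:upper}. A 1-form without zeros keeps this property on a blow-up exactly when its restriction to the centre has no zero \cite[Lemma 2.17]{DHLW}. This puts no condition on the normal bundle of the centre. Varying that bundle turns a relation into a three-term functional equation. In two variables it is the equation of period polynomials. In three variables we solve it with Hecke operators and the cohomology of $\SL_3(\ZZ)$, and the general case follows by taking residues.

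We mention some related work. Musin \cite{Mus11} characterized the genera that are rigid under all circle actions on unitary manifolds; our classes are not assumed to be multiplicative. Ebert \cite{Ebe11} studied relations between fibre integrals over arbitrary bases. Additive functions of rational cones appear in the work of Garoufalidis--Pommersheim \cite{GP01} on toric Todd classes, and Gunnells--Rodriguez Villegas \cite{GRV07} let Hecke operators act on invariants of lattice polytopes by changing the lattice. An additional solution in dimension two, reminiscent of ours, occurs for tensor valuations on lattice polygons \cite{LS17}. The proof of Theorem \ref{main:circle} combines Fukuhara's Dedekind symbols \cite{Fuk98} with a symmetry of weights that goes back to Hattori \cite{Hat85}.

\subsection{Notation and Conventions.}

Varieties are defined over $\CC$, and cohomology has rational coefficients. We regard a Chern polynomial $P$ as a symmetric polynomial in the Chern roots, and write $P[X]=\int_XP(T_X)$. Its restriction to $d$ variables is
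$$\overline P=P(x_1,\ldots,x_d,0,\ldots,0).$$
The kernel of $P\mapsto \overline P$ is spanned by the monomials divisible by some $c_j$ with $j>d$.

If $W$ is a space of $k$ independent 1-forms on $X$, then $\cF=\ker(T_X\to W^*\otimes\cO_X)$ is a vector bundle of rank $d$, and $P[X]=\int_X\overline P(\cF)$. Since the forms are closed, $\cF$ is a foliation. Its leaves are locally the level sets of the primitives of the forms in $W$.

For a function $F$ of at least two variables we put
$$\Delta F(a,b,x)=F(a,b-a,x)+F(a-b,b,x)-F(a,b,x),$$
where $x$ stands for the remaining variables. If $F$ is odd in $a$ and in $b$, then replacing $b$ by $-b$ shows that $\Delta F=0$ is equivalent to
\begin{equation}\label{eq:plus}
F(a,b,x)=F(a,a+b,x)+F(a+b,b,x).
\end{equation}

Finally, $B_{m,k}(x_1,\ldots,x_m)$ is the homogeneous part of degree $k$ of the Laurent series $\coth x_1\cdots\coth x_m$. For a set of indices $I$ we write $x_I=(x_i)_{i\in I}$.

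\section{Holomorphic 1-forms and Chern numbers of toric bundles}

In this section we establish the standard relations and bound the space of all relations from above.

\subsection{Hodge numbers and the standard relations}

\begin{proposition}\label{prop:hodge}
Let $X$ be a compact K\"ahler $n$-fold carrying $k$ independent 1-forms. Then $h_X(x,y)=\sum h^{p,q}x^py^q$ is divisible by $(1+x)^k(1+y)^k$, and every element of $R_0(n,k)$ vanishes on $X$.

Conversely, let $\alpha$ be a linear form in the Hodge numbers and $P$ a Chern polynomial, such that $\alpha+P$ vanishes on all smooth projective $n$-folds carrying $k$ independent 1-forms. Then $\alpha=0$ follows from this divisibility and the Hodge and Serre symmetries, and $P\in R(n,k)$.
\end{proposition}

\begin{proof}
If $\omega$ has no zero, the complex $(H^q(X,\Omega_X^{\bullet}),\wedge\omega)$ is exact for every $q$ \cite[Proposition 3.4]{GL87}. Hence the bundles $H^q(X,\Omega^p_X)\otimes\cO(p)$ form an exact complex on the projective space of lines in $W$. Its class in $K(\PP^{k-1})=\ZZ[t]/(1-t)^k$ is $\sum_p(-1)^ph^{p,q}t^p$, so $(1+x)^k$ divides $h_X$. By Hodge symmetry so does $(1+y)^k$. In particular $\chi(\Omega_X^p)=0$ for all $p$. Also $c_j(X)=c_j(\cF)=0$ for $j>d$.

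For the converse, take $X=A\times Y$ with $A$ abelian of dimension $k$. Its Chern numbers vanish, so $\alpha$ kills $(1+x)^k(1+y)^kh_Y$. By \cite{KS13}, the Hodge polynomials of smooth projective $d$-folds span all polynomials with the Hodge and Serre symmetries in dimension $d$. This proves the assertion on $\alpha$. By the first part, $\alpha$ then vanishes on every $X$ carrying $k$ independent 1-forms, and hence so does $P$.
\end{proof}

The genus $\chi_y=\sum_p\chi(\Omega^p)y^p$ is given by the power series
\begin{equation}\label{eq:chiy}
\frac{x(1+ye^{-x})}{1-e^{-x}}=x\Big(\frac{1+y}{2}\coth\frac x2+\frac{1-y}{2}\Big),
\end{equation}
whose value at $x=0$ is $1+y$. Expanding in powers of $(1-y)/(1+y)$, we see that the image of $R_0(n,k)$ under $P\mapsto\overline P$ is spanned by the polynomials
\begin{equation}\label{eq:standard}
x_1\cdots x_d\sum_{|I|=m}B_{m,k}(x_I),\qquad 1\leq m\leq d,
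\end{equation}
where $I\subseteq\{1,\ldots,d\}$. Note that $B_{m,k}=0$ unless $m\equiv k \pmod 2$.

\subsection{Toric bundles and functional equations}

By a \textit{toric bundle} over $A$ we mean the fibre bundle associated with a principal $\CC^*$-bundle on $A$ and a one-parameter subgroup of the torus of a smooth projective toric variety. It is a smooth projective variety, and the forms pulled back from $A$ are independent.

\begin{theorem}\label{thm:upper}
Let $A$ be an abelian variety of dimension $k$. If a Chern polynomial $P$ of degree $n$ vanishes on all $n$-dimensional toric bundles over $A$, then $P\in R_0(n,k)+\{C_r\ |\ r\in\cP_k\}$. For $d\geq 2$, the class $C_r$ lies in $R_0(n,k)$ only if $r=0$. If $k$ is odd, $k\leq8$, $k=12$ or $d\leq1$, then $R(n,k)=R_0(n,k)$.
\end{theorem}

The proof is given at the end of this section. We first translate the hypothesis into equations for $P$.

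\begin{definition}
Let $H(x_1,\ldots,x_m;z_1,\ldots,z_s)$ be a polynomial that is symmetric in the $x_i$. We call $H$ \textit{null} if the equivariant integral
$$\int_YH\big(T_Y;c_1(L_1),\ldots,c_1(L_s)\big)\in H^*_T(\mathrm{pt})$$
vanishes whenever $Y$ is a smooth projective toric $m$-fold, $T$ is a torus acting through a homomorphism to the torus of $Y$, and $L_1,\ldots,L_s$ are $T$-linearized line bundles. For $m=0$ this means $H=0$.
\end{definition}

\begin{lemma}\label{lem:null}
A homogeneous null polynomial of degree at least $m$ does not depend on $z_1,\ldots,z_s$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Suppose that $H$ depends on the $z_l$. After substituting $z_l=a_lz$ for general integers $a_l$, we may assume $s=1$. Write $H=\sum_jH_j(x)z^j$, and choose $j\geq1$ with $H_j\neq0$. Replacing the line bundle by its powers shows that $H_jz^j$ is null. By polarization, so is $H_jz_1\cdots z_j$.

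Put $i=\min(j,m)$. Let $Z$ be a smooth projective toric variety of dimension $m-i$ with linearized line bundles $N_1,\ldots,N_i$, and let $Y$ be the fibre product of the $\PP(\cO\oplus N_l)$ over $Z$. It contains invariant divisors $D_1,\ldots,D_i$ that meet transversally in a copy of $Z$ with normal bundle $\bigoplus N_l$. Take $L_l=\cO(D_l)$ for $l\leq i$. For $i<l\leq j$, let $L_l$ be the trivial bundle, on which an additional factor $\CC^*$ of the torus acts by a nonzero character $\varepsilon$. We obtain
$$\varepsilon^{j-i}\int_ZH_j(T_Z\oplus N_1\oplus\cdots\oplus N_i)=0.$$
Thus $H_j(x_1,\ldots,x_{m-i},z_1,\ldots,z_i)$ is null. If $i=m$, this gives $H_j=0$, a contradiction. Otherwise $i=j<m$ and $\deg H_j\geq m-i>0$. By induction $H_j$ does not depend on its last variable. Being symmetric, it is constant, which is again a contradiction.
\end{proof}

\begin{definition}
For $m,k\geq1$, let $\cG(m,k)$ be the space of homogeneous rational functions $G\in\QQ(x_1,\ldots,x_m)$ of degree $k$ such that

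1) $G$ is symmetric and odd in each variable;

2) $x_1\cdots x_mG$ is a polynomial;

3) if $m\geq 2$, then $\Delta G$ does not depend on the first two variables.
\end{definition}

Condition 1) forces $\cG(m,k)=0$ unless $m\equiv k\pmod2$.

\begin{proposition}\label{prop:equations}
Under the hypothesis of Theorem \ref{thm:upper}, there are $G_m\in\cG(m,k)$, $1\leq m\leq d$, such that
$$\overline P=x_1\cdots x_d\sum_{\emptyset\neq I\subseteq\{1,\ldots,d\}}G_{|I|}(x_I).$$
\end{proposition}

\begin{proof}
We may assume $d\geq1$.

\textbf{Step 1. The polynomial $\overline P$ is null.}

Let $Y$ be a smooth projective toric $d$-fold. The equivariant integral $\int_Y\overline P(T_Y)$ is a homogeneous polynomial $\Psi$ of degree $k$ on the lattice of one-parameter subgroups. Let $\Theta$ be an ample line bundle on $A$, and let $X_\lambda\to A$ be the toric bundle defined by $\Theta$ and a one-parameter subgroup $\lambda$. Then
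$$0=P[X_\lambda]=\pm\Psi(\lambda)\cdot\Theta^k.$$
As $\lambda$ is arbitrary, $\Psi=0$.

\textbf{Step 2. Every exponent occurring in $\overline P$ is even or equal to $1$.}

Apply Step 1 to $Y=\PP(\cO\oplus L)$ over a toric variety of dimension $d-1$. Integration along the fibres shows that
$$\frac{\overline P(x,z)-\overline P(x,-z)}{z},\qquad x=(x_1,\ldots,x_{d-1}),$$
is null. By Lemma \ref{lem:null} it does not depend on $z$, which proves the claim.

Sort the monomials of $\overline P$ by the set $I$ of variables with even exponent. We get
$$F\coloneqq\frac{\overline P}{x_1\cdots x_d}=\sum_IG_{|I|}(x_I),$$
where $G_m$ is homogeneous of degree $k$ and satisfies 1) and 2). Since $k>0$, we have $G_0=0$.

\textbf{Step 3. The functions $G_m$ satisfy condition 3).}

Let $Z$ be a toric variety of dimension $d-2$, with line bundles $L_1,L_2$ whose first Chern classes are $a,b$. Let $Y$ be the projective completion of $L_1\oplus L_2$, and let $Y'$ be its blow-up along the zero section. We integrate along the fibres by localization. In each fibre, the blow-up replaces the fixed point with weights $(a,b)$ by two fixed points with weights $(a,b-a)$ and $(a-b,b)$. Hence
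\begin{equation}\label{eq:blowup}
\int_{Y'}\overline P-\int_Y\overline P=\int_Zx_3\cdots x_d\,\Delta F(a,b,x_3,\ldots,x_d),
\end{equation}
where $x_3,\ldots,x_d$ are the Chern roots of $Z$. The integrand is a polynomial, since its residues along $a=0$, $b=0$ and $a=b$ cancel. It is null by Step 1, so by Lemma \ref{lem:null} it does not depend on $a,b$.

The terms of $F$ that contain exactly one of the first two variables contribute zero to $\Delta F$ in total, because they are odd in that variable. Therefore
$$\Delta F=\sum_{J\subseteq\{3,\ldots,d\}}\big(\Delta G_{|J|+2}(a,b,x_J)+G_{|J|}(x_J)\big).$$
The summand indexed by $J$ is odd in the variables $x_J$ and does not involve the other $x_i$. By parity, each summand is independent of $a,b$.
\end{proof}

\subsection{Solutions of the functional equations}

The addition formula for the hyperbolic cotangent gives
$$\Delta(\coth a\coth b)=-1,$$
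so $B_{m,k}\in\cG(m,k)$. Clearly $\cP_k\subseteq\cG(2,k)$.

\begin{proposition}\label{prop:solutions}
We have $\cG(m,k)=\QQ B_{m,k}$ for $m\neq2$, and $\cG(2,k)=\QQ B_{2,k}\oplus\cP_k$.
\end{proposition}

The essential case is $m=3$, for which we need two lemmas. For a function $F$ with at most a simple pole along $x_m=0$, we write $\Res F=(x_mF)|_{x_m=0}$.

\begin{lemma}\label{lem:steinberg}
Let $G\in\QQ[a,b,c]$ be homogeneous, symmetric and odd in each variable. If $\Delta G=0$, then $G=0$.
\end{lemma}

\begin{proof}
We may assume that the degree $l$ of $G$ is odd. Put $V=\Sym^l\QQ^3$. We use three known results.

First, the Steinberg module $\St$ of $\SL_3(\QQ)$ is generated by symbols $[v_1,v_2,v_3]$, one for each ordered basis of $\ZZ^3$. The defining relations say that the symbol is alternating under permutations, is unchanged by $v_i\mapsto-v_i$, and satisfies
$$[v_1,v_2,v_3]=[v_1,v_1+v_2,v_3]+[v_1+v_2,v_2,v_3].$$
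This is Bykovski\u{\i}'s theorem \cite{Byk03}; see also \cite[Theorem B]{CP17}. Second, Borel--Serre duality \cite{BS73} gives
$$H_0(\SL_3(\ZZ),\St\otimes V^*)\cong H^3(\SL_3(\ZZ),V^*).$$
Third, $H^3(\SL_3(\ZZ),-)$ vanishes on the odd symmetric powers of the standard representation and on their duals. Indeed, by \cite{BHHM20} their Eisenstein cohomology is concentrated in degree two, and their inner cohomology vanishes because they are not self-dual.

By \eqref{eq:plus}, the rule
$$[v_1,v_2,v_3]\longmapsto\det(v_1,v_2,v_3)\,G(v_1,v_2,v_3)\in V$$
respects the relations. It defines an $\SL_3(\ZZ)$-equivariant map $\St\to V$, that is, a linear form on $H_0(\SL_3(\ZZ),\St\otimes V^*)=0$. Hence $G=0$.
\end{proof}

We recall the facts on periods that we need; see \cite{Man73} and \cite{KZ84}. A cusp form $f\in S_{l+2}$ defines a modular symbol
$$\varphi_f\{\alpha,\beta\}(x,y)=\int_\alpha^\beta f(z)(x-zy)^l\,dz,\qquad\alpha,\beta\in\PP^1(\QQ).$$
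Let $r_f$ be the part of $\varphi_f\{0,\infty\}$ that is odd in $x$. Then $f\mapsto r_f$ is an isomorphism $S_{l+2}\to\cP_l\otimes\CC$. For a prime $p$, the Hecke operator acts by
\begin{equation}\label{eq:hecke}
\varphi_{T_pf}\{\alpha,\beta\}(v)=\sum_g\varphi_f\{g\alpha,g\beta\}(gv),
\end{equation}
where $g$ runs over the integer matrices of determinant $p$ modulo left multiplication by $\SL_2(\ZZ)$. If $f$ is an eigenform, its eigenvalues satisfy Hecke's bound $a_p=O(p^{l/2+1})$. The coefficient of $xy^{l-1}$ in $r_f$ is a nonzero multiple of $L(f,l)$. It is nonzero, since $l\geq10$ lies in the range where the Euler product converges absolutely.

\begin{lemma}\label{lem:hecke}
Let $k$ be odd. Let $\cV$ be the space of symmetric homogeneous functions $F(a,b,c)$ of degree $k$ such that $abcF\in\CC[a,b,c]$ and $\Delta F=0$. Then
$$\Res(\cV)\cap(\cP_{k+1}\otimes\CC)=0.$$
\end{lemma}

\begin{proof}
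\textbf{Step 1. We extend $F\in\cV$ to rational cones.}

Let $N\subset\QQ^3$ be a lattice. To a cone generated by a basis of $N$, with dual basis $a,b,c$, we attach the rational function $F(a,b,c)$ on $\QQ^3$. For a three-dimensional rational polyhedral cone $\sigma$, possibly containing lines, let $\Phi(\sigma,N)$ be the sum of these functions over the maximal cones of a smooth fan with support $\sigma$.

This does not depend on the fan. By the toric weak factorization theorem (\cite{Wlo97}, \cite{Mor96}, \cite{AMR99}), two smooth fans with the same support are connected by smooth star subdivisions and their inverses. The equation $\Delta F=0$ gives invariance under the subdivision of a two-dimensional cone. For a three-dimensional cone $\langle e_1,e_2,e_3\rangle$, inserting first $e_1+e_2+e_3$ and then $e_1+e_2$ gives the same fan as inserting them in the opposite order, and the latter only subdivides two-dimensional cones. Thus $\Phi$ is well defined, additive under subdivisions, and compatible with linear isomorphisms.

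The function $\rho=\Res F$ satisfies $\Delta\rho=0$. In the same way it defines $\rho(\tau,N')$ for a two-dimensional cone $\tau$ and a lattice $N'$ in the plane of $\tau$.

Suppose that $\sigma$ is strictly convex. The function $\Phi(\sigma,N)$ has at most simple poles, along the planes spanned by the walls of the fan. The two cones adjacent to an interior wall give opposite residues. So poles occur only along the facets of $\sigma$. If a facet $\tau$ spans the plane $\Pi$, and $c$ is the primitive linear form that vanishes on $\Pi$ and is nonnegative on $\sigma$, then
\begin{equation}\label{eq:residue}
\big(c\,\Phi(\sigma,N)\big)|_{\Pi}=\rho(\tau,N\cap\Pi).
\end{equation}

\textbf{Step 2. We compute $\Phi$ on a half-space.}

Let $\gamma(\rho)$ be the coefficient of $xy^k$ in $\rho(x,y)$. By symmetry, the coefficient of $c^k$ in $F(a,b,c)$ has the form
$$\gamma(\rho)\Big(\frac ab+\frac ba\Big)+\delta,\qquad \delta\in\CC.$$
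Since $\Delta(a/b+b/a)=-3$ and $\Delta 1=1$, we get $\delta=3\gamma(\rho)$.

Let $a,b,c$ be a basis of the dual lattice of $N$. Then
$$\Phi(\{c\geq0\},N)=\sum_{\pm,\pm}F(\pm a,\pm b,c).$$
The left side is invariant under the action of $\GL_2(\ZZ)$ on $a,b$, so it depends only on $c$. Reading off the coefficient of $c^k$, we find
\begin{equation}\label{eq:halfspace}
\Phi(\{c\geq0\},N)=12\,\gamma(\rho)\,c^k.
\end{equation}

\textbf{Step 3. We apply Hecke operators.}

Let $p$ be a prime, and let $\sigma$ be the positive octant of $N=\ZZ^3$. Put
$$F'=\sum_{N'}\Phi(\sigma,N'),$$
where $N'$ runs over the $p^2+p+1$ sublattices of index $p$. By Step 1, $F'\in\cV$, and the extension of $F'$ to cones is $\sum_{N'}\Phi(-,N')$.

Let $\Pi=\{c=0\}$ and $\tau=\sigma\cap\Pi$. Exactly one $N'$ contains $N\cap\Pi$, and its primitive form is $c/p$. For the other $p^2+p$ lattices, $c$ remains primitive, and $N'\cap\Pi$ runs $p$ times over the sublattices $N''$ of index $p$ in $N\cap\Pi$. Thus \eqref{eq:residue} and \eqref{eq:halfspace} give
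\begin{equation}\label{eq:two}
\Res F'=p\rho+p\sum_{N''}\rho(\tau,N''),\qquad
\gamma(\Res F')=(p^2+p+p^{-k})\,\gamma(\rho).
\end{equation}

Now assume $\rho=r_f$ with $f\in S_{k+3}$. Then $\rho(-,\ZZ^2)$ is the odd part of the modular symbol $\varphi_f$, evaluated on the two rays of a cone. The lattices $N''$ are the $pg^{-1}\ZZ^2$ with $g$ as in \eqref{eq:hecke}. Therefore
$$\sum_{N''}\rho(\tau,N'')=p^{-k-1}r_{T_pf}.$$
By the first equation of \eqref{eq:two}, the forms $f$ with $r_f\in\Res(\cV)$ make up a subspace that is stable under all $T_p$. If it is nonzero, it contains an eigenform $f$. Since $\gamma(r_f)\neq0$, the two equations of \eqref{eq:two} yield
$$p+p^{-k}a_p=p^2+p+p^{-k}.$$
So $a_p=p^{k+2}+1$ for every $p$, which contradicts Hecke's bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:solutions}]
We may assume $m\equiv k\pmod 2$. For $m\geq2$, the residue maps $\cG(m,k)$ to $\cG(m-1,k+1)$, and sends $B_{m,k}$ to $B_{m-1,k+1}$. If $\Res G=0$, then $G$ is a polynomial by symmetry. In that case $\Delta G=0$, as we see by setting the first two variables equal to zero.

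For $m=1$, the space is spanned by $x^k$. All odd powers of $x$ occur in $\coth x$, so $B_{1,k}\neq0$.

For $m=2$, subtracting a multiple of $B_{2,k}$ makes $G$ a polynomial, and then $G\in\cP_k$. The sum is direct because $B_{2,k}$ has a pole.

For $m=3$, after subtracting a multiple of $B_{3,k}$ we have $\Res G\in\cP_{k+1}$. By homogeneity, $\Delta G=hc^k$ for a constant $h$. Since $k$ is odd, $\Delta(a^k+b^k+c^k)=c^k$. Hence
$$F=G-h(a^k+b^k+c^k)$$
lies in $\cV$ and has the same residue as $G$. Lemma \ref{lem:hecke} gives $\Res G=0$, and then Lemma \ref{lem:steinberg} gives $G=0$.

For $m\geq4$, by induction we can subtract a multiple of $B_{m,k}$ to make $G$ a polynomial. The coefficient of each monomial in $x_4,\ldots,x_m$ then vanishes by Lemma \ref{lem:steinberg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Since $r(x,0)=0$, we have
$$\overline{C_r}=x_1\cdots x_d\sum_{i<j\leq d}r(x_i,x_j).$$
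By Propositions \ref{prop:equations} and \ref{prop:solutions}, $\overline P$ is the sum of such a polynomial and a linear combination of the polynomials \eqref{eq:standard}. This proves the first assertion. The functions $G_m$ are determined by $\overline P$ through parity, and $\cP_k\cap\QQ B_{2,k}=0$, which gives the second. Finally, $\overline{C_r}=0$ for $d\leq1$, and $S_{k+2}=0$ if $k$ is odd, $k\leq8$ or $k=12$. So the last assertion follows from Proposition \ref{prop:hodge}.
\end{proof}

\section{Cusp forms and additional relations}

\subsection{Circle actions and fibre bundles}

Let the circle act on a compact almost complex manifold $M$ of complex dimension $d$, preserving the almost complex structure. For a symmetric polynomial $Q$, the localization formula reads
\begin{equation}\label{eq:localization}
\int_Mc_d\cdot Q(TM)=\sum_Ze(Z)\,Q\big(w_1(Z),\ldots,w_d(Z)\big),
\end{equation}
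where the integral is equivariant and the generator of $H^2_{S^1}(\mathrm{pt})$ is set equal to $1$.

\begin{theorem}\label{thm:circle}
For every $r\in\cP_k$, we have
$$\sum_Ze(Z)\sum_{i<j}r\big(w_i(Z),w_j(Z)\big)=0.$$
\end{theorem}

Denote by $m_N(Z)$ the multiplicity of the weight $N$ along $Z$. The following lemma is well known; for isolated fixed points see \cite{Hat85}.

\begin{lemma}\label{lem:hattori}
For every $N\geq1$, we have $\sum_Ze(Z)\big(m_N(Z)-m_{-N}(Z)\big)=0$.
\end{lemma}

\begin{proof}
The equivariant $\chi_y$-genus of $M$ is constant (\cite{AH70}, \cite{Kri74}). By \eqref{eq:chiy}, the polynomials \eqref{eq:standard} therefore have zero equivariant integral in every positive degree. Taking $m=1$ and using \eqref{eq:localization}, we get $\sum_Ze(Z)\sum_iw_i(Z)^l=0$ for every odd $l\geq1$. The lemma follows from the Vandermonde determinant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
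We may assume that $r=r_f$ for a nonzero cusp form $f=\sum_{\nu} a_\nu q^\nu$, so that $k\geq10$ is even. The Eichler integral $\widetilde f=\sum_\nu a_\nu\nu^{-k-1}q^\nu$ converges absolutely on the closed upper half-plane, by Hecke's bound. The difference $\widetilde f(z)-z^k\widetilde f(-1/z)$ is a nonzero constant times $\varphi_f\{0,\infty\}(z,1)$. Taking odd parts on the real line, we obtain an odd function $g$ of period $1$ such that
$$g(t)+t^kg(1/t)=r(t,1)\qquad(t\neq0).$$
As in \cite{Fuk98}, put $D(a,b)=a^kg(b/a)$ for $a\neq0$, and put $D(0,b)=0$. Then for all integers $a,b$,
$$r(a,b)=D(a,b)+D(b,a),\qquad D(-a,b)=-D(a,b),\qquad D(a,a)=0,$$
and $D(a,b)$ depends on $b$ only modulo $a$. Hence the sum in the theorem equals
$$\sum_{N\geq1}\sum_Ze(Z)\big(m_N(Z)-m_{-N}(Z)\big)\sum_jD\big(N,w_j(Z)\big).$$

Fix $N$, and let $M'$ be a connected component of the fixed locus of the subgroup $\mu_N\subset S^1$. The representation of $\mu_N$ on $T_xM$ is the same for all $x\in M'$. So the innermost sum has the same value for all $Z\subseteq M'$. The weight spaces of weight $\pm N$ along such a $Z$ are tangent to $M'$. By Lemma \ref{lem:hattori} applied to $M'$, the total contribution of these $Z$ is zero.
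\end{proof}

\begin{theorem}\label{thm:bundle}
Let $X$ be a smooth projective $n$-fold that is a holomorphic fibre bundle over an abelian variety $A$ of dimension $k$. Then $C_r[X]=0$ for every $r\in\cP_k$. Consequently, the Chern polynomials that vanish on all such $X$ are exactly those in $R_0(n,k)+\{C_r\ |\ r\in\cP_k\}$.
\end{theorem}

\begin{proof}
Chern numbers are multiplicative in finite \'etale covers, and by Stein factorization we may assume that the fibre $Y$ is connected. The structure group preserves an ample class on $Y$, and the automorphisms preserving this class form a group with finitely many components \cite{Lie78}. After an isogeny of $A$, the structure group is therefore $\Aut^0(Y)$. Topologically it reduces to a maximal compact subgroup $K$, which is connected.

The fibre integral of $\overline{C_r}(T_{X/A})$ is pulled back from the equivariant integral of $\overline{C_r}(T_Y)$ in $H^{2k}(BK)$. A class in $H^{2k}(BK)$ is a polynomial on the Lie algebra of a maximal torus, so it vanishes if it vanishes on every circle. This is the case by \eqref{eq:localization} and Theorem \ref{thm:circle}. The last assertion follows from Proposition \ref{prop:hodge} and Theorem \ref{thm:upper}.
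\end{proof}

\subsection{Varieties with $n-2$ independent 1-forms}

When $\cF$ has rank two, no assumption of local triviality is needed, and the leaves of $\cF$ need not be compact.

\begin{theorem}\label{thm:surface}
Let $X$ be a smooth projective $n$-fold carrying $k=n-2\geq1$ independent 1-forms. Then $C_r[X]=0$ for every $r\in\cP_k$. Consequently,
$$R(n,n-2)/R_0(n,n-2)\cong\cP_{n-2}.$$
\end{theorem}

Here $C_r[X]=\int_XQ_r(\cF)$, where $Q_r(x,y)=xy\,r(x,y)$. We first treat the two kinds of contractions with one-dimensional fibres. In both cases the forms in $W$ descend to the target.

\begin{lemma}\label{lem:blowdown}
Suppose that $X$ is the blow-up of a smooth projective variety $Y$ along a smooth subvariety $Z$ of codimension two. Then $W$ is a space of independent 1-forms on $Y$ and on $Z$, and $C_r[X]=C_r[Y]$.
\end{lemma}

\begin{proof}
The pullback of a 1-form $\omega$ to $X$ has a zero if and only if $\omega$ or $\omega|_Z$ has one \cite[Lemma 2.17]{DHLW}. This gives the first assertion. As $\dim Z=k$, the tangent bundle of $Z$ is trivial.

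The change of a Chern number under a blow-up depends only on the centre and its normal bundle $N$ \cite[Section 15.4]{Ful98}. So we may compute it on the projective completion of $N$. Let $a,b$ be the Chern roots of $N$. By the splitting principle, the fibre integration used in \eqref{eq:blowup} gives
$$C_r[X]-C_r[Y]=\int_Z\Delta r(a,b)=0.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:conic}
If $\pi\colon X\to Y$ is a conic bundle over a smooth projective variety, then $C_r[X]=0$.
\end{lemma}

\begin{proof}
The forms in $W$ are independent on $Y$ and define a foliation $\cL\subset T_Y$ of rank one. The preimage of a local leaf of $\cL$ is a smooth surface tangent to $\cF$, whose canonical bundle is the restriction of $K_X$. A fibre of this surface cannot be a double line $2\ell$, since $\ell^2=0$ and $K_X\cdot\ell=-1$ would contradict adjunction. So all fibres are nodal.

It follows that the section $d\pi$ of $\cF^*\otimes\pi^*\cL$ has nondegenerate zeros on each leaf. Its zero locus $i\colon Z\hookrightarrow X$ is empty or smooth of codimension two, and
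$$N_{Z/X}\cong\cF|_Z\cong(\cF^*\otimes\pi^*\cL)|_Z.$$
Let $a,b$ be the Chern roots of this bundle. Write $t$ for $c_1(\cL)$ and its pullbacks, and put $K=t-c_1(\cF)$. Then $t|_Z=a+b$, $K|_Z=0$ and $\pi_*K=-2$. From $[Z]=c_2(\cF^*\otimes\pi^*\cL)$ we get
$$c_1(\cF)=t-K,\qquad c_2(\cF)=-tK+[Z].$$
Hence every symmetric power series $Q$ in two variables satisfies
\begin{equation}\label{eq:nodes}
Q(\cF)=Q(t,-K)+i_*\frac{Q(a,b)-Q(a+b,0)}{ab}.
\end{equation}

We first apply this to the Todd class, as in Mumford's computation for families of nodal curves \cite{Mum83}. Let $\Td(x)=x/(1-e^{-x})$, and write $\Td(x)=1+x/2+xu(x)$. The series $u$ is odd, and every odd power of $x$ occurs in it. From the identity
$$\frac{1}{1-e^{-a}}+\frac1{1-e^{-b}}-1=\frac{1-e^{-a-b}}{(1-e^{-a})(1-e^{-b})}$$
and \eqref{eq:nodes}, we obtain
$$\Td(\cF)=\Td(t)\Big(1-\frac K2+Ku(K)+i_*\frac{u(a)+u(b)}{a+b}\Big).$$
Since $R\pi_*\cO_X=\cO_Y$, Grothendieck--Riemann--Roch gives $\pi_*\Td(\cF)=\Td(t)$. Dividing by $\Td(t)$ and comparing degrees, we find for every odd $l$
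\begin{equation}\label{eq:kappa}
\pi_*K^{l+1}=-\pi_*i_*\frac{a^l+b^l}{a+b}.
\end{equation}

For $Q=Q_r$, formula \eqref{eq:nodes} reads $Q_r(\cF)=tK\,r(t,K)+i_*r(a,b)$. The polynomial $r(t,K)$ is odd in $K$, so \eqref{eq:kappa} gives
$$\pi_*Q_r(\cF)=\pi_*i_*\big(r(a,b)-r(a+b,a)-r(a+b,b)\big).$$
This vanishes by \eqref{eq:plus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
We use the theorem of Ando \cite{And85} and Wi\'sniewski \cite[Theorem 1.2]{Wis91}: if the contraction of a $K_X$-negative extremal ray on a smooth projective variety has fibres of dimension at most one, then its target is smooth, and it is either a conic bundle or the blow-up of a smooth subvariety of codimension two.

\textbf{Step 1. The case where $K_X$ is nef.}

The fibres of the Albanese map of $X$ have dimension at most two. A smooth projective variety whose Albanese map has relative dimension at most three and whose general Albanese fibre has a good minimal model has a good minimal model itself \cite{Lai11}. So $K_X$ is semiample. By \cite{Chu} and \cite{HWZ}, a smooth projective variety with semiample canonical bundle and a nowhere vanishing 1-form has a finite \'etale cover $Y\times B$, where $B$ is an abelian variety of positive dimension. Hence all Chern numbers of $X$ vanish.

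\textbf{Step 2. The case of a smooth family $X\to B$ of rational surfaces over an abelian variety.}

We use induction on the second Betti number of a fibre $S$. The monodromy on $H^2(S,\ZZ)$ preserves the intersection form and an ample class, so it is finite. After an isogeny of $B$ we may assume that it is trivial. By the global invariant cycle theorem, $H_2(S,\QQ)\to H_2(X,\QQ)$ is then injective.

Take a $K_X$-negative extremal contraction. It is a morphism over $B$, since its ray is spanned by a rational curve. If it is a conic bundle, we apply Lemma \ref{lem:conic}. If it is a blow-up as above, then by Lemma \ref{lem:blowdown} its centre is \'etale over $B$, and its target is a smooth family of rational surfaces with smaller $b_2$. We conclude by induction.

Otherwise it contracts a whole fibre $S$. Then $b_2(S)=1$, and $X\to B$ is a $\PP^2$-bundle. After a surjective base change, which is injective on cohomology, it is the projectivization of a sum of line bundles. By localization, the fibre integral of $Q_r(\cF)$ has the form
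$$r(a,b)+r(-a,b-a)+r(a-b,-b)=-\Delta r(a,b)=0.$$

\textbf{Step 3. The general case.}

We use induction on the Picard number of $X$. By Step 1, we may assume that there is a $K_X$-negative extremal contraction. If its fibres have dimension at most one, we are done by Lemmas \ref{lem:blowdown} and \ref{lem:conic}.

Otherwise some fibre has a component $S$ of dimension at least two. The Albanese map $\alpha$ contracts $S$, because the ray is spanned by a rational curve. So the primitives of the forms in $W$ are single-valued near $S$. They define a submersion from a neighbourhood of $S$ to $\CC^k$, and $S$ is a connected component of one of its fibres. Thus $S$ is a smooth del Pezzo surface and a leaf of $\cF$. The nearby leaves are compact deformations of $S$. They are again del Pezzo surfaces, so $\alpha$ contracts them too.

Hence $d\alpha$ has rank $k$ on an open set, and therefore $\cF=\ker d\alpha$ everywhere. The same local description now applies to every connected component of a fibre of $\alpha$. It shows that the Stein factorization $X\to B$ of $\alpha$ is a smooth morphism onto a smooth projective variety whose cotangent bundle is trivialized by $W$. So $B$ is an abelian variety. The fibres are deformations of $S$, hence rational, and Step 2 applies.

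This proves $C_r[X]=0$. The description of $R(n,n-2)$ now follows from Theorem \ref{thm:upper}.
\end{proof}

\begin{remark}
Let $k\geq10$ be even, $k\neq12$, and $n\geq k+3$. By Theorem \ref{thm:upper}, the quotient $R(n,k)/R_0(n,k)$ is a subspace of $\cP_k$, so its dimension is bounded by $\dim S_{k+2}$ independently of $n$. We have not determined this subspace. By Theorem \ref{thm:bundle}, a variety carrying $k$ independent 1-forms on which some $C_r$ does not vanish cannot be a holomorphic fibre bundle over an abelian $k$-fold.
\end{remark}

\begin{thebibliography}{BHHM20}

\bibitem[AMR99]{AMR99} D. Abramovich, K. Matsuki and S. Rashid, \textit{A note on the factorization theorem of toric birational maps after Morelli and its toroidal extension}, Tohoku Math. J. \textbf{51} (1999), 489--537.

\bibitem[And85]{And85} T. Ando, \textit{On extremal rays of the higher dimensional varieties}, Invent. Math. \textbf{81} (1985), 347--357.

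\bibitem[AH70]{AH70} M. Atiyah and F. Hirzebruch, \textit{Spin-manifolds and group actions}, in: Essays on Topology and Related Topics, Springer, 1970, 18--28.

\bibitem[BHHM20]{BHHM20} J. Bajpai, G. Harder, I. Horozov and M. V. Moya Giusti, \textit{Boundary and Eisenstein cohomology of $\SL_3(\ZZ)$}, Math. Ann. \textbf{377} (2020), 199--247.

\bibitem[BS73]{BS73} A. Borel and J.-P. Serre, \textit{Corners and arithmetic groups}, Comment. Math. Helv. \textbf{48} (1973), 436--491.

\bibitem[Byk03]{Byk03} V. A. Bykovski\u{\i}, \textit{Generating elements of the annihilating ideal for modular symbols}, Funct. Anal. Appl. \textbf{37} (2003), 263--272.

\bibitem[Chu]{Chu} B. Church, \textit{Nowhere vanishing 1-forms on varieties admitting a good minimal model}, arXiv preprint.

\bibitem[CP17]{CP17} T. Church and A. Putman, \textit{The codimension-one cohomology of $\SL_n\ZZ$}, Geom. Topol. \textbf{21} (2017), 999--1032.

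\bibitem[DHLW]{DHLW} J. Du, F. Hao, H. Li and Z. Wang, \textit{Geometry of holomorphic one-forms on smooth projective varieties}, arXiv:2606.08185.

\bibitem[Ebe11]{Ebe11} J. Ebert, \textit{Algebraic independence of generalized MMM-classes}, Algebr. Geom. Topol. \textbf{11} (2011), 69--105.

\bibitem[Fuk98]{Fuk98} S. Fukuhara, \textit{Modular forms, generalized Dedekind symbols and period polynomials}, Math. Ann. \textbf{310} (1998), 83--101.

\bibitem[Ful98]{Ful98} W. Fulton, \textit{Intersection theory}, second edition, Springer, 1998.

\bibitem[GP01]{GP01} S. Garoufalidis and J. Pommersheim, \textit{Values of zeta functions at negative integers, Dedekind sums and toric geometry}, J. Amer. Math. Soc. \textbf{14} (2001), 1--23.

\bibitem[GL87]{GL87} M. Green and R. Lazarsfeld, \textit{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987), 389--407.

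\bibitem[GRV07]{GRV07} P. Gunnells and F. Rodriguez Villegas, \textit{Lattice polytopes, Hecke operators, and the Ehrhart polynomial}, Selecta Math. \textbf{13} (2007), 253--276.

\bibitem[HWZ]{HWZ} F. Hao, Z. Wang and L. Zhang, \textit{Good minimal models with nowhere vanishing holomorphic 1-forms}, arXiv preprint.

\bibitem[Hat85]{Hat85} A. Hattori, \textit{$S^1$-actions on unitary manifolds and quasi-ample line bundles}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{31} (1985), 433--486.

\bibitem[KZ84]{KZ84} W. Kohnen and D. Zagier, \textit{Modular forms with rational periods}, in: Modular Forms (Durham, 1983), Horwood, 1984, 197--249.

\bibitem[Kot22]{Kot22} D. Kotschick, \textit{Holomorphic one-forms, fibrations over the circle, and characteristic numbers of K\"ahler manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{172} (2022), 95--103.

\bibitem[KS13]{KS13} D. Kotschick and S. Schreieder, \textit{The Hodge ring of K\"ahler manifolds}, Compos. Math. \textbf{149} (2013), 637--657.

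\bibitem[Kri74]{Kri74} I. M. Krichever, \textit{Formal groups and the Atiyah--Hirzebruch formula}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{38} (1974), 1289--1304.

\bibitem[Lai11]{Lai11} C.-J. Lai, \textit{Varieties fibered by good minimal models}, Math. Ann. \textbf{350} (2011), 533--547.

\bibitem[Lie78]{Lie78} D. Lieberman, \textit{Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds}, Lecture Notes in Math. \textbf{670}, Springer, 1978, 140--186.

\bibitem[LS17]{LS17} M. Ludwig and L. Silverstein, \textit{Tensor valuations on lattice polytopes}, Adv. Math. \textbf{319} (2017), 76--110.

\bibitem[Man73]{Man73} Yu. I. Manin, \textit{Periods of parabolic forms and $p$-adic Hecke series}, Math. USSR Sb. \textbf{21} (1973), 371--393.

\bibitem[Mor96]{Mor96} R. Morelli, \textit{The birational geometry of toric varieties}, J. Algebraic Geom. \textbf{5} (1996), 751--782.

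\bibitem[Mum83]{Mum83} D. Mumford, \textit{Towards an enumerative geometry of the moduli space of curves}, in: Arithmetic and Geometry II, Birkh\"auser, 1983, 271--328.

\bibitem[Mus11]{Mus11} O. Musin, \textit{On rigid Hirzebruch genera}, Mosc. Math. J. \textbf{11} (2011), 139--147.

\bibitem[PS14]{PS14} M. Popa and C. Schnell, \textit{Kodaira dimension and zeros of holomorphic one-forms}, Ann. of Math. \textbf{179} (2014), 1109--1120.

\bibitem[Wi\'s91]{Wis91} J. Wi\'sniewski, \textit{On contractions of extremal rays of Fano manifolds}, J. Reine Angew. Math. \textbf{417} (1991), 141--157.

\bibitem[W{\l}o97]{Wlo97} J. W{\l}odarczyk, \textit{Decomposition of birational toric maps in blow-ups and blow-downs}, Trans. Amer. Math. Soc. \textbf{349} (1997), 373--411.

\end{thebibliography}

\end{document}
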